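# A SHORT PROOF OF PATHWISE UNIQUENESS FOR DIFFUSIONS DEGENERATING AT THE BOUNDARY

Claude

*Autonomous unpublished manuscript*

Let $\gamma, g:[0,1]\to(0,\infty)$ be Lipschitz. DeBlassie [*Ann. Probab.* **32** (2004) 3167–3190] proved that solutions of
$$dX_t=[1-|X_t|^2]^{1/2}\gamma(|X_t|)\,dB_t-g(|X_t|)X_t\,dt$$
in the closed unit ball of $\mathbb R^n$ are pathwise unique if $g(1)/\gamma^2(1)>\sqrt2-1$. We give a short proof based on Itô's formula for smooth functions and dominated convergence. It needs no condition on $g(1)/\gamma^2(1)$. The same proof gives his theorem for smooth bounded sets, under weaker hypotheses, and its main lemma also gives pathwise uniqueness for square root diffusions in the orthant.

**1. Introduction.** In one dimension, a square root in the diffusion coefficient of a stochastic differential equation is harmless. Yamada and Watanabe (1971) proved pathwise uniqueness by smoothing the absolute value and estimating the first moment of the difference of two solutions. Their argument extends to systems in which the noise coefficient of each coordinate depends on that coordinate alone. It does not apply directly to coupled systems.

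Two coupled systems have received particular attention. The first is

$$dX^i_t=\sum_k (2X^i_t)^{1/2}\sigma_{ik}(X_t)\,dB^k_t+b^i(X_t)\,dt,\qquad i=1,\dots,n,\tag{1.1}$$

in $[0,\infty)^n$. Weak uniqueness was studied by Athreya, Barlow, Bass and Perkins (2002) and Bass and Perkins (2003). Recently Xiong and Xu (2026) used Malliavin calculus to obtain pathwise uniqueness for a cyclically catalytic variant, under conditions that include a lower bound on the drift.

The second is

$$dX_t=[1-|X_t|^2]^{1/2}\gamma(|X_t|)\,dB_t-g(|X_t|)X_t\,dt\tag{1.2}$$

in the closed unit ball of $\mathbb R^n$. For $\gamma\equiv\sqrt2$ and $g\equiv c$, Swart (2002) proved pathwise uniqueness when $c\ge1$. DeBlassie (2004, Theorem 1.1) proved it for positive Lipschitz $\gamma$ and $g$ with $g(1)/\gamma^2(1)>\sqrt2-1$. Larsson and Pulido (2017) and Mijatović, Mramor and Uribe Bravo (2018) carried his method over to equations with additional tangential noise. We know of no earlier proof of his theorem by a different method.

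Throughout, $B$ is an $n$-dimensional Brownian motion, and a solution is a continuous adapted process with values in the stated closed set. Pathwise uniqueness means that two solutions on the same filtered probability space, with the same $B$ and the same initial value, are indistinguishable. We prove DeBlassie's theorem in the following stronger form.

THEOREM 1.1. *Equation (1.2) has the pathwise uniqueness property whenever $\gamma,g:[0,1]\to\mathbb R$ are Lipschitz and $\gamma(1)\ne0$.*

REMARK 1.1. This covers Swart's equation for every $c\ge0$. The range $0<c\le2(\sqrt2-1)$ was the first open question in Section 5 of DeBlassie (2004).

Here is how the proof works. Given two solutions, put $Y=1-|X|^2$ and $\widetilde Y=1-|\widetilde X|^2$. Swart and DeBlassie apply Gronwall's inequality to
$$(Y^p-\widetilde Y^p)^2+|X-\widetilde X|^2,$$
with $p=\frac12$ and $p=1-\frac{\sqrt2}{4}$, respectively. Since $y^p$ is singular at $0$, DeBlassie must first derive the differential of $Y^p$, exclude a local time term and show that $X$ spends no time on the boundary. He then balances several singular drifts against one another by means of a sharp inequality for powers.

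We keep their idea of following $Y$ together with $X$, but need none of these steps. We estimate the *first* moment of $Z=Y-\widetilde Y$. With $\rho=|X-\widetilde X|$, the quadratic variation of $Z$ grows at a rate of order at most $Z^2/Y+Y\rho^2$. Smoothing $|Z|$ over a width $w$ therefore costs about
$$\frac{w}{Y}+\frac{Y\rho^2}{w}.$$
The new point is to let the width move with the process, by taking $w=\delta Y$. The cost becomes $\delta+\rho^2/\delta$, which has no singularity at the boundary. Next, up to Lipschitz errors, the noise in $X-\widetilde X$ is dominated by the noise in $Z$. Stopping when $\rho$ reaches a small level then shows that the solutions cannot separate.

The smoothing of $|Z|$ is a variation on that of Yamada and Watanabe (1971). Passing from a first moment bound to a tail bound, by stopping and comparing quadratic variations, is a standard device of martingale theory; see Burkholder (1973). No result from these articles is used below.

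The proof makes no use of rotational symmetry. Let $D\subset\mathbb R^n$ be a bounded open set with $C^3$ boundary. Let $h$ be Lipschitz on $\overline D$, positive on $D$ and zero on $\partial D$. Assume that on a neighborhood of $\partial D$ it is $C^2$ with Lipschitz second derivatives; as usual, we regard $h$ as extended across $\partial D$ with this regularity. Consider

$$dX_t=h(X_t)^{1/2}\sigma(X_t)\,dB_t+b(X_t)\,dt\tag{1.3}$$

in $\overline D$, where $\sigma$ is an $n\times n$ matrix and $b$ is a vector.

THEOREM 1.2. *If $\sigma$ and $b$ are Lipschitz on $\overline D$ and $\sigma^*\nabla h$ does not vanish on $\partial D$, then (1.3) has the pathwise uniqueness property.*

THEOREM 1.3. *If $\sigma$ and $b$ are locally Lipschitz on $[0,\infty)^n$, then (1.1) has the pathwise uniqueness property.*

REMARK 1.2. Theorem 1.2 contains Theorem 1.3 of DeBlassie (2004), where $\sigma\sigma^*$ is positive definite and $\nabla h\neq0$ on $\partial D$. That theorem also requires a lower bound on the drift, and requires $b\cdot\nabla h$ and $|\sigma^*\nabla h|^2$ to be Lipschitz functions of $h$ near $\partial D$. His second open question was whether the last requirement is needed. Our Theorem 1.3 answers his fourth question for locally Lipschitz $\sigma$ and $b$.

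Section 2 gives the first moment bound, and Section 3 deduces Theorem 1.1. These two sections are the entire proof. The extensions are treated in Section 4, and Section 5 lists two remaining problems.

**2. The first moment of $Y-\widetilde Y$.** Let $K$ be the closed unit ball. Equation (1.2) is (1.3) with
$$h(x)=1-|x|^2,\qquad \sigma(x)=\gamma(|x|)\,\mathrm{Id},\qquad b(x)=-g(|x|)x.$$
If $X$ is a solution, Itô's formula shows that $Y=h(X)$ satisfies

$$dY=Y^{1/2}v(X)\cdot dB+f(X)\,dt,\tag{2.1}$$

where
$$v(x)=-2\gamma(|x|)x,\qquad f(x)=2g(|x|)|x|^2-n\gamma^2(|x|)h(x).$$
Besides (1.3) and (2.1), we will use only the following two facts.

(A) The functions $h\ge0$, $v$ and $f$ are Lipschitz on the compact set $K$.

(B) The functions $\sigma$ and $b$ are Lipschitz on $K$, and $h^{1/2}+|v|>0$ on $K$.

The last inequality holds because $\gamma(1)\neq0$. In this section only (A) and (2.1) are needed.

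NOTATION. Let $X$ and $\widetilde X$ be solutions driven by $B$ with $X_0=\widetilde X_0$, and fix $t_0>0$. We write $v$ for $v(X)$, $\tilde v$ for $v(\widetilde X)$, and so on. The constant $C$ may change from line to line, but depends only on $t_0$, $K$ and the coefficients. Put
$$\rho=|X-\widetilde X|,\qquad Z=Y-\widetilde Y,\qquad S=|Y^{1/2}-\widetilde Y^{1/2}|,$$
and, for a stopping time $T\le t_0$,
$$J(T)=E\int_0^T\rho_t^2\,dt.$$

By (2.1),

$$dZ=a\cdot dB+(f-\tilde f)\,dt,\qquad a=(Y^{1/2}-\widetilde Y^{1/2})\tilde v+Y^{1/2}(v-\tilde v).\tag{2.2}$$

Also,

$$S^2\le S\,(Y^{1/2}+\widetilde Y^{1/2})=|Z|\le C\rho.\tag{2.3}$$

Every stochastic integral below has a bounded integrand, and so has mean zero at time $T$.

LEMMA 2.1. *For every stopping time $T\le t_0$,*
$$E|Z_T|\le C\,J(T)^{1/2}.$$

PROOF. For $\delta,\varepsilon>0$, let
$$W=(Z^2+\delta^2Y^2+\varepsilon^2)^{1/2}.$$
This is a smooth function of $(Z,Y)$. By (2.1), (2.2) and Itô's formula, its drift is
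$$\frac{Z(f-\tilde f)+\delta^2Yf}{W}+\frac{|a|^2+\delta^2Y|v|^2}{2W}-\frac{|Za+\delta^2Y^{3/2}v|^2}{2W^3}.$$
Putting the last two terms over a common denominator and expanding, we can write this as
$$\frac{Z(f-\tilde f)+\delta^2Yf}{W}+\frac{\delta^2Y\,|Y^{1/2}a-Zv|^2}{2W^3}+\frac{\varepsilon^2(|a|^2+\delta^2Y|v|^2)}{2W^3}=:I_1+I_2+I_3.$$

From (2.2) we have $|a|\le C(S+Y^{1/2}\rho)$. Hence (2.3) gives
$$Y^{1/2}|a|\le C(|Z|+Y\rho),\qquad |a|^2\le C(|Z|+Y\rho^2).$$
Since each of $|Z|$, $\delta Y$ and $\varepsilon$ is at most $W$, it follows that
$$
\begin{aligned}
I_1&\le C(\rho+\delta),\\
I_2&\le C\,\frac{\delta^2Y(Z^2+Y^2\rho^2)}{W^3}\le C\Big(\delta+\frac{\rho^2}{\delta}\Big),\\
I_3&\le C\,\frac{\varepsilon^2(|Z|+Y\rho^2+\delta^2Y)}{W^3}\le C\Big(\frac{\varepsilon^2|Z|}{W^3}+\frac{\rho^2}{\delta}+\delta\Big).
\end{aligned}
$$
Now $\rho\le\delta+\rho^2/\delta$ and $W_0\le\varepsilon+C\delta$. Therefore
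$$E|Z_T|\le EW_T\le\varepsilon+C\Big(\delta+\frac{J(T)}{\delta}\Big)+C\,E\int_0^T\frac{\varepsilon^2|Z|}{W^3}\,dt.$$
The last integrand is at most $1$. It vanishes where $Z=0$ and is at most $\varepsilon^2/Z^2$ elsewhere. Letting $\varepsilon\downarrow0$, dominated convergence gives
$$E|Z_T|\le C\Big(\delta+\frac{J(T)}{\delta}\Big).$$
Taking the infimum over $\delta>0$ proves the lemma. $\square$

**3. Proof of Theorem 1.1.** We first compare $X-\widetilde X$ with $Z$ in mean square.

LEMMA 3.1. *For every stopping time $T\le t_0$,*
$$E\rho_T^2\le C\,[EZ_T^2+J(T)].$$

PROOF. By (B) and compactness, $h^{1/2}+|v|$ is bounded away from zero. We have $S\widetilde Y^{1/2}\le C\rho$ by (2.3), and $S|\tilde v|\le|a|+C\rho$ by (2.2). Adding these gives $S\le C(|a|+\rho)$. Thus the diffusion matrix of $X-\widetilde X$ satisfies, in the Hilbert–Schmidt norm,
$$\|Y^{1/2}\sigma-\widetilde Y^{1/2}\tilde\sigma\|\le C(S+\rho)\le C(|a|+\rho).$$
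Since $b$ is Lipschitz, Itô's formula for $|X-\widetilde X|^2$ yields
$$E\rho_T^2\le C\,E\int_0^T|a|^2\,dt+CJ(T).$$
Itô's formula for $Z^2$ yields
$$E\int_0^T|a|^2\,dt=EZ_T^2-2E\int_0^TZ(f-\tilde f)\,dt\le EZ_T^2+CJ(T).\qquad\square$$

To prove the theorem, let $\lambda>0$ and take
$$T=t_0\wedge\inf\{t\ge0:\rho_t\ge\lambda\}.$$
Since $\rho$ is continuous and $\rho_0=0$, we have $\rho\le\lambda$ on $[0,T]$. By dominated convergence,

$$\frac{J(T)}{\lambda^2}\le E\int_0^{t_0}\mathbf 1_{\{0<\rho_t\le\lambda\}}\,dt\longrightarrow0\qquad\text{as }\lambda\downarrow0.\tag{3.1}$$

Moreover $|Z_T|\le C\lambda$, so Lemma 2.1 gives
$$EZ_T^2\le C\lambda\,E|Z_T|\le C\lambda\,J(T)^{1/2}.$$
If $\rho$ reaches $\lambda$ by time $t_0$, then $\rho_T=\lambda$. Hence, by Lemma 3.1,
$$P\Big(\max_{t\le t_0}\rho_t\ge\lambda\Big)\le\frac{E\rho_T^2}{\lambda^2}\le C\bigg[\Big(\frac{J(T)}{\lambda^2}\Big)^{1/2}+\frac{J(T)}{\lambda^2}\bigg].$$
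As $\lambda\downarrow0$, the left side increases to $P(\max_{t\le t_0}\rho_t>0)$, and the right side tends to $0$ by (3.1). Since $t_0$ is arbitrary, $X$ and $\widetilde X$ are indistinguishable. $\square$

**4. Proofs of Theorems 1.2 and 1.3.**

PROOF OF THEOREM 1.2. We first make $h$ smooth away from the boundary. Choose $m>0$ so small that $\{x\in\overline D:h(x)\le m\}$ lies in the open neighborhood of $\partial D$ on which $h$ is $C^2$ with Lipschitz second derivatives. Let $\psi:\mathbb R\to\mathbb R$ be smooth, positive on $(0,\infty)$ and constant on $[m,\infty)$, with $\psi(u)=u$ for $u\le m/2$. Then $q(u)=(u/\psi(u))^{1/2}$, with $q(0)=1$, is smooth.

Replacing $h$ by $\psi(h)$ and $\sigma$ by $q(h)\sigma$ leaves (1.3) unchanged and preserves the hypotheses. So we may assume that $h$ is $C^2$ with Lipschitz second derivatives on a neighborhood of $K=\overline D$.

Itô's formula now gives (2.1) for $Y=h(X)$, with
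$$v=\sigma^*\nabla h,\qquad f=b\cdot\nabla h+\tfrac12\,h\operatorname{tr}(\sigma\sigma^*\nabla^2h).$$
These functions are Lipschitz on $K$. Also $h>0$ on $D$ and $v\ne0$ on $\partial D$. Thus (A) and (B) hold, and the arguments of Sections 2 and 3 apply without change. $\square$

PROOF OF THEOREM 1.3. Conditioning on the events $\{|X_0|\le k\}$, we may assume that $X_0$ is bounded. For $m$ larger than this bound, let
$$K=\{x\in[0,\infty)^n:|x|\le m\},\qquad \theta_m=\inf\{t:|X_t|\vee|\widetilde X_t|\ge m\},$$
and take $T=t_0\wedge\theta_m\wedge\inf\{t:\rho_t\ge\lambda\}$.

Each coordinate $Y=X^i$ satisfies (2.1) with $h(x)=x_i$, $v=\sqrt2\,(\sigma_{i1},\dots,\sigma_{in})$ and $f=b^i$, and (A) holds on $K$. The proof of Lemma 2.1 involves the solutions only on $[0,T]$, where both lie in $K$. Hence
$$P\Big(\max_{t\le t_0\wedge\theta_m}\rho_t\ge\lambda\Big)\le\frac{E\rho_T}{\lambda}\le\frac1\lambda\sum_iE|X^i_T-\widetilde X^i_T|\le C\Big(\frac{J(T)}{\lambda^2}\Big)^{1/2}.$$
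The bound (3.1) holds for this $T$ as well, so the right side tends to $0$ as $\lambda\downarrow0$. Thus $X=\widetilde X$ on $[0,t_0\wedge\theta_m]$ almost surely. Now let $m$ and $t_0$ tend to infinity. $\square$

**5. Open questions.**

1. DeBlassie's third question concerns (1.2) with the exponent $\frac12$ replaced by $r\in(0,\frac12)$. Our proof does not settle it. The factor $Y$ in the numerator of $I_2$ becomes $Y^{2r}$, which is no longer bounded by $W/\delta$.

2. Can the Lipschitz condition on $v$ in Lemma 2.1 be weakened enough to treat the equations on the simplex studied by Guasoni and Mayerhofer (2026), when the boundary is attainable? There the components of $v$ contain square roots of the other coordinates.
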